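# The Exact Price of Anarchy of First-Price Auctions with Affiliated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-price auctions (FPAs) are a simple way to allocate prompts among AI agents, but bid shading can cost welfare. The worst case is known at two extremes. An equilibrium keeps $1-1/e^2$ of the optimal welfare when values are independent, and $1-1/e$ when they are arbitrarily correlated. Real markets lie in between, where existing improvements on $1-1/e$ from weak dependence are not uniform in the number of bidders. We determine the exact price of anarchy (PoA) along a scale that joins the two extremes. If values are affiliated and every pairwise conditional odds ratio is at most $\Gamma$, then the PoA over monotone equilibria is exactly $1-L(\Gamma)$, for an explicit function $L$ that rises from $1/e^2$ to $1/e$. The same function gives the exact PoA for $n$ independent bidders, namely $1-L(\frac{n-2}{n-1})$. For two bidders this is about $0.8925$, and no amount of affiliation lowers it. We also show that the $1-1/e^2$ guarantee is stable uniformly in $n$. Total regret $\varepsilon$ costs $O(\sqrt\varepsilon)$, and total variation distance $\tau$ from independence costs $O(\sqrt{\tau\log(e/\tau)})$. The exponent $1/2$ is optimal in both cases.

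## 1 Introduction

Consider a platform that auctions each user prompt among a hundred AI agents. Every agent knows its own expected reward net of cost, and the highest bidder pays its bid and serves the prompt. Agents shade their bids by different amounts, so the prompt sometimes goes to the wrong one. The platform would like to know how much welfare this can cost.

The answer depends on how the values are related. Every equilibrium keeps at least $1-1/e\approx63\%$ of the optimal welfare (Syrgkanis and Tardos, 2013), and correlated values can make this tight (Syrgkanis, 2014). With independent values the tight figure is $1-1/e^2\approx86\%$ (Jin and Lu, 2022).

Trivedi et al. (2026) argue that agentic markets are close to the second case once the prompt is known. They prove that the $1-1/e^2$ guarantee is continuous in the total variation distance from independence. Their general theorem fixes the number of bidders and gives no rate. Their quantitative version needs a smooth prior, and its constant grows at least exponentially with the number of bidders. Their data, meanwhile, concern *pairs* of models in a market of 110, and weak pairwise dependence does not bound the total variation distance.

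In this paper, we show that for affiliated values, the standard model of positive dependence (Milgrom and Weber, 1982), a bound on pairwise conditional dependence is enough. We find the exact guarantee that such a bound provides. The proof charges the welfare loss to a potential function as the winning bid rises. It does not use the Jin–Lu theorem, which it recovers as a special case.

**Contributions of this work.**

1. **Affiliated values (§3.2):** We find the exact PoA of monotone equilibria for every bound $\Gamma$ on the pairwise conditional odds ratios. It runs from $1-1/e^2$ to $1-1/e$.
2. **Market size (§3.3):** We find the exact PoA for every number of independent bidders, and for two affiliated bidders.
3. **Stability (§4):** We give explicit bounds, independent of the number of bidders, for approximate equilibria and for arbitrary priors near independence. We show that their exponents are optimal.

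## 2 Preliminaries

There are $n\ge2$ bidders with bounded nonnegative private values $V_i$ and bids $B_i$. The highest bidder $J$ wins and pays $R=\max_iB_i$. Ties are broken by an announced, possibly randomized, rule that depends only on the bids. Bidders randomize independently and never overbid, so $0\le B_i\le V_i$.

A bidder's *regret* is the supremum of the gains in ex ante expected payoff that it can obtain by changing its strategy. The *total regret* $\varepsilon$ is the sum over bidders. An *equilibrium* is a Bayes–Nash equilibrium, that is, a profile with $\varepsilon=0$.

### 2.1 Social welfare and the price of anarchy

Write $W=\mathbb E[V_J]$ and $\mathrm{OPT}=\mathbb E[\max_iV_i]$, and assume $\mathrm{OPT}>0$. The PoA of a class of priors and equilibria is the infimum of $W/\mathrm{OPT}$ over the class. If the bidders share public information, such as the prompt, our results apply conditionally on it.

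## 3 First-price auctions with affiliated values

Each bidder observes a signal $T_i\in(0,1]$ and has value $V_i=v_i(T_i)$, where $v_i$ is nondecreasing. The signals have a density $f$ that is bounded away from zero and uniformly continuous on each cell of a finite grid of boxes $\prod_i(a_i,a_i']$. Bidders may be asymmetric, and values may be discrete or continuous.

**Definition 1 ($\Gamma$-affiliation).** The prior is *affiliated* if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$ for all $x,y$. It is *$\Gamma$-affiliated* if the following also holds for every pair $j\ne k$ and all thresholds $x_l\in(0,1]$. The density $p$ of $(T_j,T_k)$, given that $T_l\le x_l$ for all $l\ne j,k$, satisfies
$$
p(a,c)\,p(a',c')\le\Gamma\,p(a,c')\,p(a',c)\qquad\text{for all }a,a',c,c'.
$$

Independent signals have $\Gamma=1$. The condition involves no sum over pairs, so in a large market a prior can have $\Gamma$ close to $1$ and still be far from independent in total variation. Many independent copies of one weakly dependent pair give an example.

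An equilibrium is *monotone* if each bid is a nondecreasing function of the bidder's signal. This is the usual solution concept under affiliation (see §6).

### 3.1 The loss function

For $\gamma\ge0$, let
$$
\psi(y)=\min_{0\le m\le y}\,(1-2m+\gamma m^2).
$$
The minimizer is $m=\min\{y,1/\gamma\}$. Let $y_*\in(0,1)$ be the unique solution of $\psi(y)=y^2$, and define
$$
L(\gamma)=y_*^2\exp\Big(-\int_0^{y_*}\frac{2u}{\psi(u)}\,du\Big).\tag{1}
$$
The function $L$ is continuous and increasing. With $\phi=(1+\sqrt5)/2$, integration gives
$$
L(\gamma)=\begin{cases}
\big(1+\sqrt{2-\gamma}\big)^{2/\gamma-2}\exp\Big(-\dfrac{2\arcsin\sqrt{\gamma-1}}{\gamma\sqrt{\gamma-1}}\Big),&\gamma\le\phi,\\[3mm]
\big(1-\tfrac1\gamma\big)^{1-1/\gamma}\exp\Big(-1+\dfrac1{\gamma(\gamma-1)}-\dfrac{2\operatorname{arccot}\sqrt{\gamma-1}}{\gamma\sqrt{\gamma-1}}\Big),&\gamma\ge\phi.
\end{cases}
$$
For $\gamma<1$, read $\arcsin(\mathrm iu)/(\mathrm iu)$ as $\operatorname{arsinh}(u)/u$. The limiting values are
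$$
L(0)=(\sqrt2-1)^3e^{\sqrt2-1},\qquad L(1)=1/e^2,\qquad L(\infty)=1/e.
$$

### 3.2 The exact price of anarchy

**Theorem 2.** *Fix $\Gamma\ge1$. For any number of bidders and any $\Gamma$-affiliated prior, every monotone equilibrium satisfies*
$$
W\ge\big(1-L(\Gamma)\big)\,\mathrm{OPT}.
$$
*The constant is best possible for every $\Gamma$.*

The appendix contains all proofs. The idea is to compare two first-order conditions. A bidder with a high value $v$ declines to raise its bid, so rival bids cannot accumulate quickly. A bidder with a low value bids close to that value only if the bids of *its* rivals accumulate quickly. Pairwise dependence explains a factor of at most $\Gamma$ between these two rates. Any remaining difference must come from the bids of the highest-valued bidder itself, and those bids produce efficient outcomes. The function $\psi$ records the worst balance between these effects.

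### 3.3 A fixed number of bidders

A bidder does not compete against its own bids. In a small market this acts like an odds ratio below one, and the same function gives the answer.

**Theorem 3.**

*(a) For $n$ bidders with independent values, the PoA over all equilibria, including mixed ones, is exactly $1-L\big(\frac{n-2}{n-1}\big)$.*

*(b) For two bidders with affiliated values, the PoA over monotone equilibria is exactly $1-L(0)$.*

| Independent bidders $n$ | 2 | 3 | 4 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|
| PoA | 0.8925 | 0.8806 | 0.8759 | 0.8733 | 0.8687 | 0.8647 |

| Odds ratio $\Gamma$ | 1 | 1.1 | 1.5 | 2 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|
| PoA | 0.8647 | 0.8607 | 0.8408 | 0.8045 | 0.7051 | 0.6688 | 0.6321 |

These bounds combine with a deterministic competitive floor. Trivedi et al. (2026) show that the winning bid is at least $c$ if two bidders always have values of at least $c$.

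**Corollary 4.** *In Theorems 2 and 3, suppose also that $R\ge\alpha\,\mathrm{OPT}$ almost surely, where $0\le\alpha<1$. Then the PoA changes from $1-L$ to exactly $1-(1-\alpha)L$.*

## 4 First-price auctions with near-independent values

We now drop affiliation and monotonicity. The first step allows bidders to optimize only approximately.

**Theorem 5.** *For any number of bidders with independent values, every strategy profile with total regret $\varepsilon$ satisfies*
$$
W\ge\Big(1-\frac1{e^2}\Big)\mathrm{OPT}-6\sqrt{\varepsilon\cdot\mathrm{OPT}}.
$$

An equilibrium of a nearly independent market can be turned into an approximate equilibrium of an independent one. This gives the next result, in which each bidder observes only its own value.

**Theorem 6.** *Let $\mu$ be a prior on $[0,1]^n$, let $\nu$ be a product prior on $[0,1]^n$, and let $0<\tau<1$. Every equilibrium under $\mu$ satisfies $W\ge(1-1/e^2)\mathrm{OPT}-\eta$, where*

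*(a) $\eta=26\sqrt{\tau\log(e/\tau)}$ if $\|\mu-\nu\|_{\mathrm{TV}}\le\tau$;*

*(b) $\eta=7\sqrt\tau$ if $\mu\ge(1-\tau)\nu$, that is, if values are drawn from $\nu$ except with probability $\tau$.*

The $1-1/e$ bound degrades only linearly with regret. For the $1-1/e^2$ bound, the square root is necessary.

**Proposition 7.** *There is $c>0$ such that, for every small $\tau>0$, each of the following can have $\mathrm{OPT}=1$ and $W\le1-1/e^2-c\sqrt\tau$:*

*(a) a profile with independent values and total regret at most $2\tau$;*

*(b) an exact equilibrium under a prior that satisfies the hypothesis of Theorem 6(b) and is within total variation distance $\tau$ of the product of its marginals.*

## 5 On implications for agentic market platform design

**Dependence between models.** If values are affiliated given the prompt, a platform can certify the efficiency of monotone equilibria by bounding dependence one pair at a time, in the conditional sense of Definition 1. Odds ratios of at most $2$ guarantee $80\%$ of the optimal welfare, however many models take part.

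**Short lists.** Suppose a router admits two models on the basis of public information. By Theorem 3(b), a monotone equilibrium between them keeps $89\%$ of the best welfare that the pair can deliver, however strongly their values are affiliated.

## 6 Related work

The $1-1/e$ bound comes from smoothness (Syrgkanis and Tardos, 2013). Hoy et al. (2018) improved it to $0.743$ for independent values by bounding the values of inefficient winners from below, an idea that we also use. Jin and Lu (2022) obtained $1-1/e^2$ through a sequence of reductions to a worst-case instance. They later showed that both constants remain tight for the best equilibrium (Jin and Lu, 2023).

The case $\Gamma=1$ of Theorem 2 is the Jin–Lu theorem, and the cutoff values in our proof correspond to their bid-to-value maps. Our examples have one strong bidder and several weak ones, a structure due to Hartline et al. (2014). At $\gamma=1$ they become the Jin–Lu example, and as $\gamma\to\infty$ they approach that of Syrgkanis (2014). Their dependence structure is the gamma frailty model of Clayton (1978).

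For asymmetric affiliated bidders, under standard regularity conditions, Reny and Zamir (2004) prove that monotone equilibria exist. McAdams (2007) shows that under a priority tie rule every mixed equilibrium is outcome-equivalent to a monotone one. Our proofs use neither result.

The closest work on weak dependence is Trivedi et al. (2026), from which we take the idea of transferring an equilibrium to a nearby product prior. Hartline et al. (2026) bound the welfare of approximate equilibria as the number of units grows. We know of no earlier exact PoA for a fixed number of independent bidders or for an intermediate level of dependence.

## 7 Conclusion

One explicit function gives the worst-case welfare loss of the first-price auction for every number of independent bidders and every level of pairwise affiliation. The constants $1/e^2$ and $1/e$ are its values at $1$ and at $\infty$. The guarantee for independent values also survives small regret and small arbitrary dependence, at a cost that does not grow with the market.

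## A Limitations and future work

Theorems 2 and 3(b) concern monotone equilibria and affiliated priors. We do not determine the exact PoA under negative dependence. The constants in §4 are not optimized, and they improve on $1-1/e$ only for small $\varepsilon$ and $\tau$. A factor $\sqrt{\log(1/\tau)}$ separates Theorem 6(a) from Proposition 7. Theorem 5 needs independent randomization: coarse correlated equilibria can fall below $1-1/e^2$ (Feldman et al., 2016).

## B Common tools

### B.1 The potential

**Lemma B.1.** *For each $\gamma\ge0$ there is a function $\Lambda(v,b)$ on $[0,\infty)^2$ that is nondecreasing in each argument, is $C^1$ in $b$, and satisfies $0\le\Lambda(v,b)\le L(\gamma)v$. For $b<v$,*
$$
\partial_b\Lambda=\big(\psi(y)-y^2\big)_+,\qquad\text{where }y=\sqrt{\Lambda(v,b)/(v-b)}.\tag{2}
$$

*Proof.* For $0\le y\le y_*$, define $\beta(y)$ and $\ell$ by
$$
-\log(1-\beta(y))=\int_0^y\frac{2u}{\psi(u)}\,du,\qquad \ell(\beta(y))=y^2(1-\beta(y)).
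$$
Put $\beta_*=\beta(y_*)$, and let $\ell=L(\gamma)$ on $[\beta_*,\infty)$. On $[0,\beta_*]$ we have $\ell'=\psi(y)-y^2$, which decreases from $1$ to $0$. So $\ell$ is $C^1$, concave and nondecreasing, with $\ell(0)=0$.

Take $\Lambda(v,b)=v\,\ell(b/v)$ and $\Lambda(0,b)=0$. Concavity gives monotonicity in $v$. When $b/v\ge\beta_*$ we have $y\ge y_*$, so both sides of (2) vanish. ∎

### B.2 Ties and sorting

Under any tie rule, the supremum payoff available to bidder $i$ is
$$
u_i=\sup_{\beta\ge0}\,(V_i-\beta)\,\mathbb P\big(\max_{j\ne i}B_j\le\beta\mid i\text{'s information}\big).
$$
Let $D=\mathbb E[R]+\sum_i\mathbb E[u_i]$, so that $\varepsilon=D-W$. Let $W^+$ be the welfare when ties go to the tied bidder with the highest value. Then $W\le W^+\le D$, and the three are equal at an equilibrium.

**Lemma B.2.** *Suppose the pairs $(V_i,B_i)$ are independent. Replace each pair by the comonotone pair with the same marginals. This preserves $\mathrm{OPT}$, $D$ and no overbidding, and it does not decrease $W^+$.*

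*Proof.* Both $\mathrm{OPT}$ and $D$ depend only on the marginals, and $B_i\le V_i$ orders the quantile functions.

For $W^+$, change one bidder $i$ at a time. Condition on the lexicographically largest rival pair $(b^*,v^*)$ of bid and value. For $z\ge v^*$, the winner's value exceeds $z$ exactly when $V_i>z$ and $B_i\ge b^*$. For $z<v^*$, it exceeds $z$ unless $V_i\le z$ and $B_i>b^*$. The comonotone coupling maximizes the probability of the first event and minimizes that of the second. ∎

In particular, sorting an equilibrium with independent values preserves its welfare and the identity $W^+=D$. For the welfare guarantees we may therefore assume that $B_i=b_i(T_i)$ with $b_i$ nondecreasing, and that ties go to the highest value. In the independent case we take $f\equiv1$. After changing countably many points, $v_i$ and $b_i$ are left-continuous.

### B.3 A clock for the auction

A *type* is a pair $\theta=(i,x)$ of a bidder and a signal. Write $\int d\theta$ for $\sum_i\int_0^1dx$. Order the types lexicographically by $(b_i(x),v_i(x),i,x)$. The *time* $t_i(x)\in(0,n]$ of a type is the Lebesgue measure of the types that precede it. Almost surely the bidders have distinct times, and the winner has the latest time, which we call $t_J$. Define
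$$
q_i(t)=\mathrm{Leb}\{x:t_i(x)\le t\},\qquad b(t)=\sup\{b_i(x):t_i(x)<t\},\qquad w_i(t)=v_i(q_i(t)).
$$
Here the supremum is over all types, $\sup\emptyset=0$, and $w_i(t)$ is defined when $q_i(t)>0$.

Since $t_i(x')-t_i(x)\ge x'-x$ for $x'>x$, each $q_i$ is $1$-Lipschitz and $q_i(t_i(x))=x$. The functions $b$ and $w_i$ are nondecreasing and left-continuous, and $b(t_i(x))=b_i(x)$.

Call $i$ *active* at $t>0$ if $q_i(s)<q_i(t)$ for all $s<t$. In that case $t_i(x)\uparrow t$ as $x\uparrow q_i(t)$, so $w_i(t)\ge b(t)$. For all but countably many $x$, bidder $i$ is active at $t_i(x)$. We discard the exceptional types.

Let $F$ be the distribution function of the signals. Let $F_j(x)$ be the integral of $f(x_j,\cdot)$ over the box below $x_{-j}$, and define $F_{jk}$ in the same way with two coordinates held fixed. Then $G(t)=F(q(t))$ is the distribution function of $t_J$.

The *top* type is the realized type with the lexicographically largest pair of value and time. Fix $\theta=(i,x)$, and write $v=v_i(x)$ and $a=t_i(x)$. Up to null sets, $\theta$ is top exactly when each rival signal $T_j$ is below a threshold $c_j$. Put
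$$
K(t)=K_\theta(t)=F_i\big(x,(q_j(t)\wedge c_j)_{j\ne i}\big)\quad\text{for }t\ge a,\qquad K(t)=K(a)\quad\text{for }t<a.
$$
For $t\ge a$, the probability that $\theta$ is the top type and $t_J\le t$ is $K_\theta(t)\,d\theta$.

Write $K'=\sum_{j\ne i}K'_j$, where $K'_j$ is the term of the chain rule that comes from $q_j$. For almost every $t>a$, this term vanishes unless $q_j'(t)>0$ and $w_j(t)<v$. With $\Delta_\theta=\sum_j(v-w_j)K'_j$, we have
$$
\mathrm{OPT}=\int vK_\theta(n)\,d\theta,\qquad \mathrm{OPT}-W^+=\int\!\!\int_a^n\Delta_\theta(t)\,dt\,d\theta.\tag{3}
$$

For a function $\Phi(v,t)\ge0$, put $M_\Phi(t)=\sum_l\Phi(w_l(t),t)\,K_{(l,q_l(t))}(t)\,q_l'(t)$. A change of variables gives, for every measurable set $E$ of times,
$$
\int_{a\in E}\Phi(v,a)K_\theta(a)\,d\theta=\int_EM_\Phi(t)\,dt.\tag{4}
$$

**Lemma B.3.** *Let $f\equiv1$. Put $\lambda_l=q_l'/q_l$ and $\bar\lambda_\theta=\sum_{l:w_l\ge v}\lambda_l$. For almost every $t>a$ with $K(t)>0$, we have $K'_j=K\lambda_j\mathbf 1\{w_j<v\}$ and $G'/G=K'/K+\bar\lambda_\theta$. If $\Phi$ is nondecreasing in $v$, then for almost every $t$,*
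$$
\int_{a<t}K_\theta(t)\,\Phi(v,t)\,\bar\lambda_\theta(t)\,d\theta\le M_\Phi(t).
$$

*Proof.* The identities follow from $K=\prod_{j\ne i}(q_j\wedge c_j)$ and $G=\prod_jq_j$. For each $l$ with $q_l'(t)>0$,
$$
\int_{a<t,\ v\le w_l(t)}K_\theta(t)\,d\theta=\mathbb P\big(t_J\le t,\ \max_jV_j\le w_l(t)\big)=q_l(t)K_{(l,q_l(t))}(t).
$$
Multiply by $\lambda_l\Phi(w_l,t)$ and sum over $l$. ∎

## C Proofs of the welfare guarantees in Theorems 2 and 3

We treat three cases together. For a $\Gamma$-affiliated prior we use the potential with $\gamma=\Gamma$. For two affiliated bidders we use $\gamma=0$. For $n$ independent bidders we use $\gamma=\frac{n-2}{n-1}$, and the prior has $\Gamma=1$.

Lemma C.3 bounds the loss at times when the relevant first-order conditions are available. Lemma C.4 bounds it on the gaps between those times.

### C.1 Consequences of affiliation and equilibrium

Put $h_k=F_k/F$ and $h_{k|j}=F_{jk}/F_j$.

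**Lemma C.1.** *Under affiliation, $h_{k|j}$ is nondecreasing in every coordinate other than the $k$th, and $h_k\le h_{k|j}$. Under $\Gamma$-affiliation, $h_{k|j}(x_j',x_{-j})\le\Gamma h_k(x)$ for every $x_j'$.*

*Proof.* Products and marginals of log-supermodular functions are log-supermodular (Karlin and Rinott, 1980). The function $\mathbf 1\{u\le x_l\}$ is log-supermodular in $(u,x_l)$, so $F_{jk}$ is log-supermodular. For $u\le x_k$, the ratio $F_{jk}(u,x_{-k})/F_{jk}(x)$ is therefore nonincreasing in the other coordinates. Its integral over $u\in(0,x_k]$ is $1/h_{k|j}$.

Next, $h_k(x)$ is a weighted average of $h_{k|j}(u,x_{-j})$ over $u\le x_j$, so $h_k\le h_{k|j}$. Finally, take $a=x_j'$ and $c=x_k$ in Definition 1, and integrate over $a'\le x_j$ and $c'\le x_k$. ∎

Where $G(t)>0$, put $g_{k|j}(t)=h_{k|j}(q(t))\,q_k'(t)$ and $g_j=\sum_{k\ne j}g_{k|j}$.

**Lemma C.2.** *Suppose $W^+=D$, and let $s\le t$.*

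*(a) For almost every $t$ with $G(t)>0$, every active bidder $j$ satisfies $(w_j-b)g_j=b'$.*

*(b) Under $\Gamma$-affiliation, if $j$ is active at $t$, then $(w_j(t)-b(t))G(t)^\Gamma\ge(w_j(t)-b(s))G(s)^\Gamma$.*

*(c) If $\theta=(i,x)$ and $i$ is active at $s\ge a$, then $(v-b(t))_+K(t)\le(v-b(s))_+K(s)$.*

*(d) If $k$ is active at $s$, $q_k(t)=q_k(s)$ and $v\le w_k(s)$, then $(v-b(t))_+G(t)\le(v-b(s))_+G(s)$.*

*Proof.* Since $W^+=D$, almost every type attains its supremum payoff. By taking limits from the left, we find that whenever $j$ is active at a time $t$,
$$
(w_j(t)-b(t'))\,F_j\big(q_j(t),q_{-j}(t')\big)\le(w_j(t)-b(t))\,F_j(q(t))\qquad\text{for all }t'.\tag{5}
$$

(a) At almost every $t$, the functions $b$ and $q_l$ are differentiable, and $q_l'(t)=0$ whenever $q_l(t)$ lies on the grid. The left side of (5) is then differentiable at its maximizer $t'=t$.

(b) We may assume $G(s)>0$. By Lemma C.1, the logarithmic derivative of $F_j(q_j(t),q_{-j}(\cdot))$ on $[s,t]$ is at most $\Gamma G'/G$. Apply (5) with $t'=s$.

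(c) and (d). Let $k$ be active at $s$ with $w_k(s)\ge v$, where $k=i$ in (c). Put $Y(t)=F_k(q_k(s),q_{-k}(t))$. Since $Y$ is nondecreasing, (5) gives $(v-b(t))Y(t)\le(v-b(s))Y(s)$.

We may assume that the left side of the claim is positive. Then $Y(s)>0$, and $K$ in (c), or $G$ in (d), is positive on $[s,t]$. By Lemma C.1, its logarithmic derivative there is at most that of $Y$. ∎

### C.2 Regular times

Let $w^*(t)=\max_jw_j(t)$, taken over the bidders with $q_j(t)>0$. Call $t$ a *record time* if some active bidder $k$ has $w_k(t)=w^*(t)$, and call such a $k$ a *record bidder*. By left-continuity, an increasing limit of record times is a record time.

A bidder that attains $w^*(t)$ was a record bidder at its last active time up to $t$. So there is a last record time $s\le t$, and $w^*(s)=w^*(t)$. A record bidder $k$ at $s$ then attains $w^*(t)$, so it has no active time in $(s,t]$. Thus
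$$
w_k(s)=w^*(t)\qquad\text{and}\qquad q_k(s)=q_k(t).\tag{6}
$$

For a type $\theta=(i,x)$, let $a_0$ be the last record time up to $a$. By (6), $w^*\ge v$ on $[a_0,n]$. Call $t\in[a_0,n]$ *regular for $\theta$* if it is a record time and either $t\le a$ or $i$ is active at $t$. Define the nondecreasing function
$$
\Psi_\theta(t)=K_\theta(t)\,\Lambda(v,b(t)).
$$
Let $e_\theta(t)=(\Delta_\theta(t)-\Psi_\theta'(t))_+$ at regular times $t>a$, and let $e_\theta=0$ elsewhere. Write $M$ for $M_\Phi$ with $\Phi(v,t)=\Lambda(v,b(t))$.

**Lemma C.3.** *For almost every record time $t$, $\int e_\theta(t)\,d\theta\le M(t)$.*

*Proof.* We need only consider types for which $t>a$ is regular and $\Delta_\theta(t)>0$. For these, $G(t)>0$, $K'>0$ and $v>b$. Differentiating Lemma C.2(c) from the right at $s=t$ gives
$$
(v-b)K'\le b'K.\tag{7}
$$
In particular $b'>0$. Take $y$ as in (2), and let $m=\min\{y,1/\gamma\}$. Lemma C.2(a) and the inequality $1/u\ge2c-c^2u$ give, for every active $j$,
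$$
v-w_j=(v-b)-\frac{b'}{g_j}\le(v-b)(1-2m)+m^2(v-b)^2\,\frac{g_j}{b'}.\tag{8}
$$
By (2) and (7),
$$
K'(v-b)\psi(y)\le K'(v-b)\,\partial_b\Lambda+K'\Lambda\le\Psi_\theta'.\tag{9}
$$

*Affiliated cases.* Fix a record bidder $k$. Every $j$ with $K'_j>0$ has $w_j<v\le w^*$, so $j\ne k$. For $l\ne j,k$, Lemma C.1 gives $h_{l|j}\le\Gamma h_l\le\Gamma h_{l|k}$. When $n=2$ there is no such $l$. In both cases,
$$
g_j\le g_{k|j}+\gamma g_k,\qquad g_k=\frac{b'}{w^*-b}\le\frac{b'}{v-b}.
$$
Also $m^2(v-b)^2\le\Lambda(v,b)(v-b)\le\Lambda(w^*,b)(w^*-b)$. Hence (8) and (9) give
$$
e_\theta\le\frac{\Lambda(w^*,b)}{g_k}\sum_{j\ne k}K'_j\,g_{k|j}.
$$
The density of the event that $j$ wins at time $t$ is $d_j=F_j(q)q_j'$, so $\int_{a<t}K'_j\,d\theta\le d_j$. Moreover,
$$
d_j\,g_{k|j}=F_{jk}(q)\,q_j'q_k'=d_k\,g_{j|k}.
$$
Therefore $\int e_\theta\,d\theta\le\Lambda(w^*,b)\,d_k$. No earlier type has a value above $w^*$, so $K_{(k,q_k(t))}(t)=F_k(q(t))$. Thus $\Lambda(w^*,b)d_k$ is one of the terms of $M(t)$.

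*Independent case.* Let $g=K'/K=\sum_{j:w_j<v}\lambda_j$. This sum has at most $n-1$ terms, and $g_j=g+\bar\lambda_\theta-\lambda_j$. By Cauchy–Schwarz,
$$
\sum_{j:w_j<v}\lambda_jg_j\le g(g+\bar\lambda_\theta)-\frac{g^2}{n-1}=g(\gamma g+\bar\lambda_\theta).
$$
Now (7) and (8) give $\Delta_\theta\le K'(v-b)\psi(y)+K\Lambda\bar\lambda_\theta$. By (9), $e_\theta\le K\Lambda\bar\lambda_\theta$, and Lemma B.3 applies. ∎

### C.3 Gaps

The regular times for $\theta$ include $a_0$ and are closed under increasing limits. Their complement in $[a_0,n]$ is therefore a countable disjoint union of maximal intervals $(s_0,s_1)$ or $(s_0,s_1]$, each with $s_0$ regular.

**Lemma C.4.** *On each such interval, $\int_{s_0}^{s_1}\Delta_\theta\,dt\le\Psi_\theta(s_1)-\Psi_\theta(s_0)$.*

*Proof.* *Two bidders.* Suppose $\Delta_\theta(t)>0$ at a nonregular time $t$. The rival $j$ is active and $b(t)\le w_j(t)<v\le w_i(t)$, so $i$ is inactive. Let $s<t$ be its last active time. Inequality (5) for $j$ at $t$ gives $b(s)=b(t)$. Inequality (5) for $i$ at $s$ then gives $F_i(q(t))\le F_i(q(s))$, which contradicts $q_j(s)<q_j(t)$. So the integral is zero.

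In the remaining cases the prior is $\Gamma$-affiliated.

*Step 1: growth bounds.* Put $b_0=b(s_0)$. We claim that on $[s_0,s_1]$,
$$
(v-b(t))_+K(t)\le(v-b_0)_+K(s_0),\qquad(v-b(t))_+G(t)\le(v-b_0)_+G(s_0).\tag{10}
$$
The first bound follows from Lemma C.2(c) at $s=\max\{s_0,a\}$, since $K$ is constant before $a$.

For the second, fix $t<s_1$. The function $(v-b)_+G$ is upper semicontinuous, so it has an earliest maximizer $t'$ on $[s_0,t]$. Suppose $t'>s_0$, so that $t'$ is not regular. If $t'$ is not a record time, take $s$ and $k$ from (6), applied at $t'$. Otherwise $t'>a$ and $i$ is inactive at $t'$, and we take $k=i$ and let $s\ge a$ be its last active time.

In both cases $s_0\le s<t'$ and $w_k(s)\ge v$. Lemma C.2(d) shows that $s$ is an earlier maximizer, a contradiction. Left-continuity extends the bound to $s_1$.

If either right side of (10) is zero, then $\Delta_\theta=0$ almost everywhere on the interval. Otherwise, for the next two steps, change units so that $b_0=0$, $v=1$ and $G(s_0)=K(s_0)=1$. Write $K_1=K(s_1)$ and $\kappa=1/\Gamma$.

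*Step 2: winners with low values come early.* For $0<z<1$, let
$$
U(z)=\max_{t\in[s_0,s_1]}(z-b(t))\,G(t)^\Gamma\ \ge z.
$$
Let $t_z$ be the largest maximizer, and put $\beta_z=b(t_z)<z$. The function $U$ is convex, and $(\log U)'=1/(z-\beta_z)$ almost everywhere.

If a bidder with $w_j(t)\le z$ were active at some $t\in(t_z,s_1]$, Lemma C.2(b) would make $t$ a larger maximizer. Hence
$$
\int_{s_0}^{s_1}\Delta_\theta\,dt\le\int_0^1(K(t_z)-1)\,dz\le\int_0^1\Big(\min\Big\{\frac1{1-\beta_z},K_1\Big\}-1\Big)dz.\tag{11}
$$

*Step 3: integration.* By (10), $U(z)\le(z-\beta_z)(1-\beta_z)^{-\Gamma}$. For $z<\kappa$, the function $(z-\beta)(1-\beta)^{-\Gamma}$ is strictly decreasing in $\beta\in[0,z]$, so $\beta_z=0$ and $U(z)=z$. If $\Gamma=1$, the right side of (11) is therefore zero. This settles the independent case.

If $\Gamma>1$, put $\bar z=1-(1-\kappa)/K_1\ge\kappa$. At $z=\bar z$ the same function is maximized at $\beta=1-1/K_1$, so $U(\bar z)\le\kappa K_1^{\Gamma-1}$. By Cauchy–Schwarz,
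$$
\int_\kappa^{\bar z}\frac{dz}{1-\beta_z}\le\int_\kappa^{\bar z}\Big(\frac{(1-\kappa)^2}{1-z}+\frac{\kappa^2}{z-\beta_z}\Big)dz=(1-\kappa)^2\log K_1+\kappa^2\log\frac{U(\bar z)}\kappa\le(1-\kappa)\log K_1.
$$
Since $(1-\bar z)(K_1-1)=\bar z-\kappa$, the right side of (11) is at most $(1-\kappa)\log K_1$.

*Step 4: comparison with the potential.* Return to the original units, with $\gamma=\Gamma$. Put $\hat K(\beta)=K(s_0)(v-b_0)/(v-\beta)$, and define $\beta_1$ by $\hat K(\beta_1)=K(s_1)$. By (10), $\beta_1\le b(s_1)$. The bound from Step 3 equals $(1-\kappa)\int_{b_0}^{\beta_1}\hat K\,d\beta$. By (2),
$$
\frac d{d\beta}\big[\hat K(\beta)\Lambda(v,\beta)\big]=\hat K\,(\partial_b\Lambda+y^2)\ge\hat K\,\psi(y)\ge(1-\kappa)\hat K.
$$
Integrate from $b_0$ to $\beta_1$, and use the monotonicity of $\Lambda$. ∎

### C.4 Completing the proof

Since $\Psi_\theta$ is nondecreasing, Lemma C.4 gives
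$$
\int_a^n\Delta_\theta\,dt\le\Psi_\theta(n)-\Psi_\theta(a_0)+\int e_\theta\,dt.
$$
Let $E$ be the set of record times. If $a\in E$, then $a_0=a$. By Lemma C.3 and (4),
$$
\iint e_\theta\,dt\,d\theta\le\int_EM\,dt=\int_{a\in E}\Psi_\theta(a)\,d\theta\le\int\Psi_\theta(a_0)\,d\theta.
$$
Thus (3) yields $\mathrm{OPT}-W\le\int\Psi_\theta(n)\,d\theta\le L(\gamma)\,\mathrm{OPT}$. ∎

## D Tight examples and competitive floors

Fix $\gamma\ge0$, and take $\beta(\cdot)$, $\beta_*$ and $\ell$ from Lemma B.1. For $b\in[0,\beta_*]$, let $y=\beta^{-1}(b)$ and $m(b)=\min\{y,1/\gamma\}$. Define
$$
w(b)=b+(1-b)m(b),\qquad P(b)=\frac{1-\beta_*}{1-b},\qquad H(b)=\exp\Big(-\int_b^{\beta_*}\frac{1/m(u)-\gamma}{1-u}\,du\Big).
$$
The function $w=1-(1-b)(1-m)$ is strictly increasing, with $w(0)=0$ and $w<1$. Since $y\sim\sqrt b$ near zero, $H$ and $P$ are distribution functions on $[0,\beta_*]$ with atoms at zero. By construction,
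$$
\frac{H'}H+\frac\gamma{1-b}=\frac1{w(b)-b}.\tag{12}
$$

A *strong* bidder has value $1$, draws its bid independently from $H$, and wins ties. There are $N=n-1$ *weak* bidders, whose highest bid has distribution $P$. A weak bidder who bids $b$ has value $w(b)$. The strong bidder is best responding, because $(1-b)P(b)$ is constant.

We have $(HP\ell)'=HP\,[\psi(y)+y^2(1/m-\gamma)]$. The bracket equals $1-m$, both when $m=y$ and when $m=1/\gamma$. So $\mathrm{OPT}=1$, and the loss is
$$
\int_0^{\beta_*}(1-w)\,H\,P'\,db=\int_0^{\beta_*}(1-m)HP\,db=\ell(\beta_*)=L(\gamma).
$$
It remains to choose the joint law of the weak bids.

**Independent bidders.** Let $\gamma=1-1/N$, and let the weak bids be independent with distribution $P^{1/N}$. A weak bid $s\in(0,\beta_*]$ wins with probability $Y(s)=H(s)P(s)^\gamma$. By (12), the payoff $(w(b)-s)Y(s)$ has derivative $(w(b)-w(s))Y'(s)$, so $s=b$ is optimal. This proves tightness in both parts of Theorem 3. Letting $n\to\infty$ proves tightness in Theorem 2 for $\Gamma=1$.

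**Affiliated bidders.** Let $1<\gamma<\Gamma$, and choose $\sigma>0$ with $(1+1/\sigma)(1-1/N)=\gamma$. Put $A=P^{-1/\sigma}-1$, a decreasing function. Let $Z$ have the gamma distribution with shape $\sigma$ and rate $1$. Given $Z$, let the weak bids be independent with distribution $e^{-ZA(b)/N}$. Their maximum has distribution $(1+A)^{-\sigma}=P$.

Given its own bid $b>0$, a weak bidder's posterior for $Z$ is gamma with shape $\sigma+1$ and rate $1+A(b)/N$. The logarithmic derivative of its probability of winning with a bid $s$ is therefore
$$
g(s,b)=\frac{H'(s)}{H(s)}+\frac{(\sigma+1)(N-1)\,|A'(s)|}{N+A(b)+(N-1)A(s)}.
$$
This increases with $b$, and $g(s,s)=1/(w(s)-s)$ by (12). The derivative of the payoff has the sign of $(w(b)-s)g(s,b)-1$. It is nonnegative for $s<b$ and nonpositive for $s>b$, so the profile is an equilibrium.

Give the strong bidder an independent uniform signal, whose $H$-quantile is its bid. Give a weak bidder a uniform signal in $(0,\frac12]$ if its bid is zero, and the signal $\frac12+b/(2\beta_*)$ otherwise. The equilibrium is then monotone. Given $Z$, a weak signal $x$ with bid $b_x$ has density
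$$
\varphi(x)\,Z^{\chi(x)}e^{-ZA(b_x)/N},\qquad\chi(x)=\mathbf 1\{x>\tfrac12\},
$$
for a positive function $\varphi$. This is log-supermodular in $(x,Z)$, so the prior is affiliated. Its density has the required regularity, with grid point $\frac12$.

Conditioning the other signals to lie below thresholds leaves $Z$ gamma distributed, with shape $\sigma$ and some rate $r\ge1$. Up to factors that depend on one signal only, the density of two weak signals $x,x'$ is then
$$
(1+1/\sigma)^{\chi(x)\chi(x')}\Big(1+\frac{A(b_x)+A(b_{x'})}{rN}\Big)^{-\sigma-\chi(x)-\chi(x')}.
$$
Its odds ratios are at most $(1+1/\sigma)(1+2A(0)/N)^{2\sigma+4}$, which tends to $\gamma$ as $N\to\infty$. So the prior is $\Gamma$-affiliated for large $N$. Letting $\gamma\uparrow\Gamma$ completes the proof of Theorem 2. ∎

*Proof of Corollary 4.* Work in the setting of §B.2, and let $c=\operatorname{ess\,inf}R\ge\alpha\,\mathrm{OPT}$. Almost every type with value above $c$ bids at least $c$, since a bid just above $c$ earns a positive payoff. Replace $V_i$ by $(V_i-c)_+$ and $B_i$ by $(B_i-c)_+$. This preserves $W^+=D$ and lowers both $W^+$ and $\mathrm{OPT}$ by $c$. Appendix C then bounds the loss by $L\cdot(\mathrm{OPT}-c)$.

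For tightness, add $\alpha/(1-\alpha)$ to all values and bids in the examples above. ∎

## E Proofs for near-independence

### E.1 Approximate equilibria

We prove a form of Theorem 5 that does not refer to the tie rule. For independent pairs $(V_i,B_i)$ and any number $W\in[0,W^+]$,
$$
W\ge(1-e^{-2})\,\mathrm{OPT}-6\sqrt{(D-W)\,\mathrm{OPT}}.\tag{13}
$$
By Lemma B.2 we may use the clock, with $f\equiv1$. We take $\gamma=1$, so that (2) gives $\partial_b\Lambda\ge1-2y$.

Put $G_j=\prod_{l\ne j}q_l$. The regret of bidder $j$ at time $t$ is
$$
r_j(t)=u_j(w_j(t))-(w_j(t)-b(t))\,G_j(t),
$$
where $u_j(w)$ is the supremum payoff at value $w$. Note that $u_j(w)\ge(w-b(s))G_j(s)$ for all $s$. The measure $\rho=\sum_jr_j\,dq_j$ has total mass $D-W^+$. Fix $\delta\in(0,1)$.

**Lemma E.1.** *For a type $\theta=(i,x)$ and a time $s>a$, write $\rho_s=\rho((a,s])$. Then*
$$
\begin{aligned}
\mathbb E\big[(v-V_J)_+;\ a<t_J\le s\big]\le{}&G(s)\Lambda(v,b(s))-G(a)\Lambda(v,b(a))+2\delta vG(s)\\
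&+\frac{\rho_s}\delta+\big(\rho_s+x\,r_i(a)\big)\log\frac1\delta.
\end{aligned}
$$

*Proof.* Put $b_0=b(a)$ and $p_0=G(a)$. For $b_0\le z\le v$, let
$$
U(z)=\max_{t\in[a,s]}(z-b(t))G(t).
$$
Let $t_z$ be the largest maximizer, and put $p_z=G(t_z)$, which is nondecreasing in $z$. If $v\le b_0$ or $U(v)=0$, the left side of the lemma is zero. Otherwise it equals $\int_{b_0}^v\mathbb P(V_J\le z,\ a<t_J\le s)\,dz$. We split this probability at $t_z$.

*Late winners.* Suppose $j$ wins at $t\in(t_z,s]$ with value $w\le z$. Its regret is at least its gain from moving to $t_z$. Multiplying by $q_j(t)\ge q_j(t_z)$ gives
$$
(w-b(t_z))p_z-(w-b(t))G(t)\le q_j(t)r_j(t).
$$
With the optimality of $t_z$, this gives $(z-w)(G(t)-p_z)\le q_j(t)r_j(t)$. For fixed $j$ and $t$, the values $z\ge w$ with $p_z\le(1-\delta)G(t)$ thus have measure at most $r_j(t)/(\delta G_j(t))$. Integrating against $G_j\,dq_j$ and summing over $j$ gives $\rho_s/\delta$.

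Since $G(t_J)$ is uniform, the remaining late winners have probability at most $\delta G(s)$ for each $z$. So late winners contribute at most $\rho_s/\delta+\delta vG(s)$.

*Early winners.* Define the concave nondecreasing function
$$
Q(p)=\min_{b_0\le z\le v}\,[U(z)+(v-z)p].
$$
It satisfies $Q(0)=0$ and is positive for $p>0$. On $[a,s]$ we have $Q(G(t))\ge(v-b(t))G(t)$, with equality at $a$ and at each $t_z$. Put $k(p)=1-pQ'(p)/Q(p)\in[0,1]$.

Fix $z<v$. The number $v-z$ is a supergradient of $Q$ at $p_z$. So $Q$ has an inverse $X$ on $[0,Q(p_z)]$, with $X(0)=0$ and Lipschitz constant at most $1/(v-z)$.

Put $u=(v-b(t_z))G_i(t_z)$, so that $uq_i(t_z)=Q(p_z)$. For $t\in[a,t_z]$ we have $w_i(t)\ge v$. The deviation of bidder $i$ from $t$ to $t_z$ therefore shows that
$$
uq_i(t)-q_i(t)r_i(t)\le(v-b(t))G(t)\le Q(G(t)).
$$
Hence $G(t)\ge X(uq_i(t))-q_i(t)r_i(t)/(v-z)$, and $uq_i(a)\le Q(p_0)+xr_i(a)$. Using $X(\xi)/\xi\le1/(v-z)$, we obtain
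$$
\mathbb P(J=i,\ a<t_J\le t_z)=\int_a^{t_z}G\,\frac{dq_i}{q_i}\ge\int_{Q(p_0)}^{Q(p_z)}\frac{X(\xi)}\xi\,d\xi-\frac{\rho_s+xr_i(a)}{v-z}.
$$
The last integral equals $\int_{p_0}^{p_z}(1-k)\,dp$. When $i$ wins after time $a$, its value exceeds $z$. Thus
$$
\mathbb P(V_J\le z,\ a<t_J\le t_z)\le\int_{p_0}^{p_z}k\,dp+\frac{\rho_s+xr_i(a)}{v-z}.
$$
Use this bound for $z\le(1-\delta)v$, and the bound $G(s)$ for larger $z$. Since $p<p_z$ implies $v-z\le Q'(p)$, early winners contribute at most
$$
\int_{p_0}^{p_v}Q'k\,dp+\delta vG(s)+(\rho_s+xr_i(a))\log\frac1\delta.
$$

Finally, put $\beta(p)=v-Q(p)/p$. Then $Q'=(v-\beta)(1-k)$ and $p\beta'=(v-\beta)k$. With $y^2=\Lambda(v,\beta)/(v-\beta)$, the inequality $(y-k)^2\ge0$ gives
$$
\frac d{dp}\big[p\,\Lambda(v,\beta(p))\big]\ge(v-\beta)\big(y^2+(1-2y)k\big)\ge(v-\beta)k(1-k)=Q'k.
$$
Integrate, using $\beta(p_v)=b(t_v)\le b(s)$ and $p_v\le G(s)$. At the lower end, either $\beta(p_0)=b_0$ or $p_0=0$. ∎

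*Proof of (13) and Theorem 5.* Types with some $c_j=0$ are never top, and we ignore them. For the others and for $t\ge a$, put
$$
\omega_\theta(t)=\frac1{q_i(t)}\prod_{j\ne i}\min\Big\{1,\frac{c_j}{q_j(t)}\Big\}.
$$
This function is continuous and nonincreasing, with $\omega_\theta(a)\le1/x$ and $K=\omega_\theta G$. It is the density of the top type among the bidders with $q_j(t)>0$, given that $T_j\le q_j(t)$ for these bidders. So $\int_{a<t}\omega_\theta(t)\,d\theta\le1$. By Lemma B.3,
$$
\Delta_\theta(t)\,dt=\omega_\theta(t)\,\mathbb E[(v-V_J)_+;\ t_J\in dt].
$$

A nonincreasing weight is a mixture of indicators of intervals $[a,s]$. Lemma E.1 therefore gives, with integrals over $[a,n)$,
$$
\int\Delta_\theta\,dt\le\int\omega_\theta\,d(G\Lambda)+2\delta v\Big(K(a)+\int\omega_\theta\,dG\Big)+\Big(\frac1\delta+\log\frac1\delta\Big)\int\omega_\theta\,d\rho+r_i(a)\log\frac1\delta.
$$
For $\Phi=\Lambda(v,b(t))$, and also for $\Phi=v$, we have $\omega_\theta\,d(G\Phi)=d(K\Phi)+K\Phi\bar\lambda_\theta\,dt$. Lemma B.3 and (4) then give
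$$
\iint\omega_\theta\,d(G\Phi)\,d\theta\le\int K_\theta(n)\,\Phi(v,n)\,d\theta.
$$
Integrate over $\theta$, and use (3) and $2\log(1/\delta)\le1/\delta$. This yields
$$
\mathrm{OPT}-W^+\le(e^{-2}+4\delta)\,\mathrm{OPT}+\frac2\delta(D-W^+).
$$
Since $2/\delta\ge1$, the same inequality holds with $W$ in place of $W^+$. Take $\delta=\sqrt{(D-W)/(2\,\mathrm{OPT})}$, and note that $4\sqrt2<6$. If this $\delta$ is zero, take a limit. If it is at least one, (13) is trivial. ∎

### E.2 Proof of Theorem 6

Extend the equilibrium strategies to all values without overbidding, and evaluate them under $\nu$. Subscripts indicate the prior.

(b) Under $\nu$, the payoff of any deviation without overbidding is at most $1/(1-\tau)$ times its payoff under $\mu$. The total equilibrium payoff under $\mu$ is at most $1-\tau$ times that under $\nu$, plus $\tau$. So the total regret under $\nu$ is at most $\tau/(1-\tau)$. Theorem 5 gives
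$$
W_\mu\ge(1-\tau)W_\nu\ge(1-e^{-2})(\mathrm{OPT}_\mu-\tau)-6\sqrt\tau.
$$

(a) Here the total regret under $\nu$ can grow with $n$, so we first remove irrelevant types. Put $N=\log(e/\tau)\ge1$.

Rank the realizations of all bidders by value, using independent seeds to split atoms. Mark the highest ones, until the expected number of marked bidders under $\nu$ is $\min\{n,N+1\}$. Do the same for the lexicographic ranking by bid and value. Then replace every unmarked pair $(V_i,B_i)$ by $(0,0)$. Primes denote the resulting independent instance.

The number $Z$ of marked bidders is a sum of independent indicators with mean at most $2N+2$. For each kind of mark and each $i$, some bidder other than $i$ has that mark with probability at least $1-e^{-N}\ge1-\tau$. Hence
$$
\mathrm{OPT}'\ge\mathrm{OPT}_\mu-2\tau,\qquad (W^+)'\ge W_\mu-2\tau,\qquad\mathbb E[R']\le\mathbb E_\mu[R]+\tau,\qquad u_i'\le u_i^\nu+\tau.
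$$

Choose any deviations without overbidding, and let $Y\in[0,Z]$ be the sum of the marked bidders' payoffs from deviating alone. Equilibrium gives $\mathbb E_\mu[Y]\le W_\mu-\mathbb E_\mu[R]$. Also,
$$
\mathbb E_\nu[(Z-8N)_+]\le\mathbb E_\nu[e^{Z-8N-1}]\le e^{(e-1)(2N+2)-8N-1}\le\tau.
$$
Truncating $Y$ at $8N$ gives $\mathbb E_\nu[Y]\le\mathbb E_\mu[Y]+(8N+1)\tau$. Taking the supremum over deviations, and using $u_i'(0)=0$, we obtain $D'\le W_\mu+(10N+4)\tau$.

Apply (13) to the primed instance with $W=(W_\mu-2\tau)_+$. Since $D'-W\le16N\tau$ and $\mathrm{OPT}'\le1$,
$$
W_\mu\ge(1-e^{-2})(\mathrm{OPT}_\mu-2\tau)-24\sqrt{N\tau}.
$$
Finally, $2\tau\le2\sqrt{N\tau}$. ∎

### E.3 Proof of Proposition 7

Take the independent example of Appendix D with $n\ge3$, so that $\gamma\in[\frac12,1]$. Keep all bids. For a small $\eta>0$, lower the value of a weak bidder who bids $b$ to $w(\hat b)$, where
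$$
\hat b=b-\eta\,(b-\beta_*/2)_+.
$$
Values are still strictly increasing in bids. On $[\beta_*/2,\beta_*]$, the functions $w'$, $w(b)-b$, $H$, $P'$, $Y$ and $Y'$ are bounded above and away from zero, uniformly in $\gamma$. So nobody overbids when $\eta$ is small, and the loss rises by at least $c_1\eta$ for a constant $c_1>0$. Take $n$ so large that $L(\gamma)\ge e^{-2}-c_1\eta/2$.

The payoff $(w(\hat b)-s)Y(s)$ has derivative $(w(\hat b)-w(s))Y'(s)$. It peaks at $\hat b\le b$, so upward deviations do not pay. Types with $b\le\beta_*/2$ still best respond. For the others, the peak exceeds the payoff at $b$ by $O(\eta^2)$, and the payoff at $b$ is bounded away from zero. So, for a constant $C$, every weak type earns at least a fraction $1-C\eta^2$ of its best payoff. Choose $\eta=\sqrt{\tau/C}$. The total regret is then at most $\tau/(1-\tau)\le2\tau$, which proves (a).

For (b), add one more bidder, who bids its value and loses all ties. On an independent event of probability $\tau$, its value is the highest bid that the weak bidders' values prescribe. Otherwise its value is zero.

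The new bidder cannot profit, and it changes neither the outcome nor the strong bidder's payoffs. It does not affect a weak bidder's upward deviations, and it multiplies the payoff of every downward deviation by $1-\tau$. The profile is therefore an exact equilibrium.

Let $\nu$ be the product prior in which the new bidder always has value zero. Both the new prior and the product of its marginals dominate $(1-\tau)\nu$, so they are within total variation distance $\tau$ of each other. ∎
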